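\documentclass[aps,twocolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\pT}{p_\text{T}}
\newcommand{\RAA}{R_\text{AA}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Flavor hierarchy of jet quenching without a parametrization of the energy loss distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flavor dependence of jet quenching without assuming a functional form for the energy loss distributions. Bayesian fits have found $\avg{\Delta E_g}>\avg{\Delta E_q}>\avg{\Delta E_b}$, but disagree on whether the gluon-to-quark ratio lies below or above $9/4$. Starting from Casimir scaling and dead-cone suppression for single partons, we treat medium-resolved splittings to all orders, with the full splitting functions and $N_c=3$. When the recoil of the emitter is neglected, we prove that the energy loss of a gluon jet is distributed as that of two independent quark jets plus a non-negative remainder. The hierarchy then holds for the entire distributions, and $2\le\avg{\Delta E_g}/\avg{\Delta E_q}\le9/4$ in every centrality class. With exact recoil, the hierarchy of the means and the upper bound persist, provided that the quenching of quark jets grows with energy and does so at most linearly. We also derive a sharp bound on the colour-charge dependence from the inclusive jet and $\gamma$+jet $\RAA$, valid for arbitrary distributions, with which the upper bound can be tested.
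\end{abstract}

\maketitle

\section{Introduction}

A jet crossing the quark-gluon plasma loses an amount of energy that depends on the colour charge and mass of the parton that initiated it. For a single parton, soft medium-induced radiation is proportional to the Casimir factor~\cite{BDMS} and is reduced for heavy quarks by the dead cone~\cite{DK}. A jet, however, contains a fluctuating number of partons resolved by the medium~\cite{MT,MPT}. Most of them are gluons, so the single-parton pattern need not carry over.

Zhang, Wang, Xing and Zhang~\cite{ZWXZ} fitted the ATLAS nuclear modification factors of inclusive jets, $\gamma$+jets and $b$-jets~\cite{ATLASj,ATLASg,ATLASb} with a three-parameter gamma distribution for each flavor. They found $\avg{\Delta E_g}>\avg{\Delta E_q}>\avg{\Delta E_b}$, described the gluon-to-quark ratio as smaller than $9/4$, and warned that the ansatz might bias the result. Falc\~ao and Tywoniuk~\cite{FT} later used three families of distributions and reported a ratio \emph{above} $9/4$. They also argued that secondary emissions make $9/4$ a lower bound when the resolved partons lose energy independently.

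Existing calculations cover limiting cases or specific models. At large $N_c$ a gluon is quenched like two quarks~\cite{MT}, and soft vacuum-like emissions preserve Casimir scaling~\cite{CIS}. Monte Carlo studies find a diluted ratio~\cite{ABM,ALMS}, as is long known for vacuum multiplicities~\cite{GM}. Bossi, Larose and Mehtar-Tani~\cite{BLM} recently used Casimir scaling to test extracted quenching factors, noting that geometry and shower effects generally reduce the contrast between flavors. We know of no general proof of this, and of no bound on the full distributions.

In this work we replace the fitted ordering of three mean values by inequalities between the distributions themselves. They hold for any medium, coupling and resolved phase space in the evolution equation of Refs.~\cite{MT,MPT}, under the conditions stated below. In particular, $9/4$ turns out to be an upper bound. We then show what the measured $\RAA$ imply when the distributions are left arbitrary.

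Section~\ref{sec:frame} sets out the assumptions. Section~\ref{sec:res} derives the bounds and compares them with published extractions, and Sec.~\ref{sec:sum} gives a summary and the caveats.

\section{Framework}
\label{sec:frame}

Let $W_i(\epsilon)$ be the distribution of the energy $\epsilon=\Delta E\ge0$ lost by a jet of flavor $i$. As in Refs.~\cite{ZWXZ,MPT}, it is evaluated at the measured $\pT$ and does not depend on the hard process. We take the unquenched spectra to be local power laws. For a jet sample $S$ with flavor fractions $f_i^S$ and spectral indices $n_i^S$,
\begin{equation}
\begin{split}
\RAA^S&=\sum_i f_i^S M_i(n_i^S),\\
M_i(n)&=\int d\epsilon\,W_i(\epsilon)\,(1+\epsilon/\pT)^{-n}.
\end{split}
\label{raa}
\end{equation}
Isospin and nuclear PDF effects are understood to be included in the reference spectrum.

We first fix the medium configuration, that is, the event and the path of the jet. Define the quenching weight $Q_i=\avg{e^{-\nu\epsilon}}_i$ with $\nu>0$. For a single parton we assume independent emissions and drag, both proportional to the Casimir factor~\cite{BDMS,MPT}:
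\begin{equation}
\begin{split}
Q_q^{(0)}&=e^{-C_F\chi},\qquad Q_g^{(0)}=e^{-C_A\chi},\\
\chi&=\nu e_0+\int d\omega\,I(\omega)\,(1-e^{-\nu\omega}).
\end{split}
\label{bare}
\end{equation}
Here $C_F=4/3$ and $C_A=3$. The drag $e_0\ge0$ and the spectrum $I\ge0$ are arbitrary, apart from giving a finite, non-zero mean loss. They may depend on the medium and on the jet $\pT$ and radius, but are common to all light partons in the jet. For the $b$ quark, $Q_b^{(0)}=e^{-C_F\chi_b}$ with $e_{0,b}\le e_0$ and $I_b\le I$.

We will use the standard fact that $e^{-\chi}$, for any $\chi$ of the form (\ref{bare}), is the Laplace transform of a probability distribution on $\epsilon\ge0$. We call such a factor a Poisson weight.

Resolved splittings are resummed by the non-linear equation of Refs.~\cite{MT,MPT}. Let $p$ be the parton energy, $\bar z=1-z$ and $t=\ln(\theta/\theta_c)$, where $\theta$ runs from the coherence angle $\theta_c$ to the jet radius. Then
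\begin{align}
\partial_tQ_q(p)={}&C_F\!\int\! dz\,aP\,[Q_g(zp)Q_q(\bar zp)-Q_q(p)],
\label{evq}\\
\partial_tQ_g(p)={}&C_A\!\int\! dz\,aP_g\,[Q_g(zp)Q_g(\bar zp)-Q_g(p)]\nonumber\\
&+\!\int\! dz\,aP_f\,[Q_q(zp)Q_q(\bar zp)-Q_g(p)],
\label{evg}
\end{align}
with $Q_i=Q_i^{(0)}$ at $t=0$ and, for $n_f$ massless flavors,
\begin{equation*}
P=\frac{1+\bar z^2}{z},\quad P_g=\frac{(1-z\bar z)^2}{z\bar z},\quad P_f=\frac{n_f}{2}(z^2+\bar z^2).
\end{equation*}

The function $a(z,p,t)\propto\alpha_s(k_\perp)\Theta_\text{res}$, with $k_\perp=z\bar zp\theta$, contains the running coupling and the resolved phase space. We require only that it be non-negative, bounded, symmetric under $z\leftrightarrow\bar z$, and zero when $z\bar zp$ is below some cutoff. The total splitting rates are then bounded by a constant $\Lambda$ for $p\le\pT$. The equations describe a branching process with finitely many partons, so each $Q_i$ is the Laplace transform of a probability distribution with finite mean.

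\section{Results and Discussions}
\label{sec:res}

\subsection{Splitting rates in vacuum}

We first put the quark and gluon kernels in the same form. With $y=z\bar z\in(0,1/4]$ one has $P(z)+P(\bar z)=(2-3y)/y$, and hence
\begin{equation}
P_g=\kappa\,\frac{P(z)+P(\bar z)}{2},\qquad \kappa=\frac{2(1-y)^2}{2-3y}.
\end{equation}
The factors multiplying $P_g$ in Eq.~(\ref{evg}) are symmetric under $z\leftrightarrow\bar z$. We may therefore replace $P_g$ by $\kappa P$ without approximation, and we do so from now on. The identities
\begin{equation*}
1-\kappa=\frac{y(1-2y)}{2-3y},\qquad
\kappa-\frac{9}{10}=\frac{(1-4y)(2-5y)}{10(2-3y)}
\end{equation*}
show that $9/10\le\kappa\le1$. It follows that
\begin{equation}
\frac1{30}\le C_A\kappa-2C_F\le\frac13=\frac{C_F}{4}.
\label{key}
\end{equation}
At every energy sharing, a gluon thus radiates more than twice, and at most $9/4$ times, as often as a quark. The first of these statements would fail for $N_c\ge4$.

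\subsection{Colour-charge dependence of the energy loss}
\label{sec:colour}

\emph{Without recoil.} We first keep the energy dependence only for the emitted gluon that carries the soft pole $1/z$, and evaluate the other daughters at the parent energy $p$. This is the usual step of the modified leading-logarithmic approximation. Defining
\begin{equation}
J[w]=\int dz\,aP\,w\,[1-Q_g(zp)],\quad c=\int dz\,aP_f,
\end{equation}
we obtain
\begin{equation}
\begin{split}
\partial_tQ_q&=-C_FJ[1]\,Q_q,\\
\partial_tQ_g&=-C_AJ[\kappa]\,Q_g+c\,(Q_q^2-Q_g).
\end{split}
\label{norec}
\end{equation}
These equations are still non-linear and contain secondary emissions to all orders.

Our main result is that their solution factorizes as
\begin{equation}
W_g=W_q\otimes W_q\otimes W_X,
\label{fact}
\end{equation}
where $\otimes$ denotes convolution and $W_X$ is a probability distribution on $\epsilon\ge0$, and that
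\begin{equation}
Q_q^{9/4}\le Q_g\le Q_q^2\quad\text{for all }\nu.
\label{window}
\end{equation}

To prove this, set $X=Q_g/Q_q^2$ and $\Gamma=J[C_A\kappa-2C_F]$. Equations~(\ref{bare}) and (\ref{norec}) give
\begin{equation}
\partial_tX=-\Gamma X+c\,(1-X),\qquad X(0)=e^{-\chi/3}.
\end{equation}
Regarding $\Gamma$ as given by the solution, we integrate this to
\begin{equation}
\begin{split}
X(t)={}&e^{-\int_0^tc}\;e^{-\chi/3-\int_0^t\Gamma}\\
&+\int_0^tdt'\,c(t')\,e^{-\int_{t'}^tc}\;e^{-\int_{t'}^t\Gamma}.
\end{split}
\label{X}
\end{equation}

Now $1-Q_g=\int d\epsilon\,W_g(\epsilon)(1-e^{-\nu\epsilon})$, and by Eq.~(\ref{key}) it enters $\Gamma$ with a non-negative coefficient. Each exponential containing $\Gamma$ is therefore a Poisson weight. The factors containing $c$ are non-negative, independent of $\nu$, and sum to one. Thus $X$ is a mixture of Poisson weights and is the Laplace transform of a probability distribution $W_X$. This proves Eq.~(\ref{fact}) and $X\le1$.

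The upper limit in Eq.~(\ref{key}) gives $0\le\Gamma\le J[1]/3$. Every Poisson weight in Eq.~(\ref{X}) is then at least
\begin{equation*}
\exp\Big[-\tfrac13\Big(\chi+\int_0^tJ[1]\Big)\Big]=Q_q^{1/4}.
\end{equation*}
Hence $X\ge Q_q^{1/4}$, which completes the proof of Eq.~(\ref{window}).

Two consequences follow. By Eq.~(\ref{fact}), for every $E$,
\begin{equation}
\text{Prob}(\Delta E_g>E)\ge\text{Prob}(\Delta E_q>E).
\label{tail}
\end{equation}
Expanding Eq.~(\ref{window}) to first order in $\nu$ gives
\begin{equation}
2\le\frac{\avg{\Delta E_g}}{\avg{\Delta E_q}}\le\frac94 .
\label{means}
\end{equation}
Since $\kappa<1$ for $0<z<1$, the upper inequality is strict whenever there is resolved phase space.

Equation~(\ref{means}) reverses the bound proposed in Ref.~\cite{FT}. Secondary emissions do increase the energy loss, but they enter quark and gluon jets through the same factor $1-Q_g(zp)$. Only $\kappa<1$ and $g\to q\bar q$ break Casimir scaling, and both lower the ratio.

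\emph{With exact recoil.} We return to Eqs.~(\ref{evq}) and (\ref{evg}) and write $\phi_i=-\ln Q_i$, which tends to $\nu\avg{\Delta E_i}$ at small $\nu$. At a given $\nu$, consider two conditions on the quark jet alone, for $p\le\pT$ and throughout the evolution:
\begin{itemize}
\item[(a)] $\phi_q(p)$ does not decrease with $p$;
\item[(b)] $\phi_q(p)/p$ does not increase with $p$.
\end{itemize}
They state that quenching grows with energy, at most linearly. Fitted mean losses behave in this way~\cite{ZWXZ,ORS}, but here (a) and (b) are hypotheses. We show that
\begin{equation}
Q_q^{9/4}\le Q_g\le Q_q,
\label{window2}
\end{equation}
where the first inequality needs only (a) and the second only (b).

The evolution equations read $\partial_t\phi_i=F_i$, with
\begin{equation*}
\begin{split}
F_q&=C_F\int dz\,aP\,D^q_{gq},\\
F_g&=\int dz\,a\,\big(C_A\kappa P\,D^g_{gg}+P_f\,D^g_{qq}\big),
\end{split}
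\end{equation*}
and $D^i_{jk}=1-Q_j(zp)Q_k(\bar zp)/Q_i(p)$. Call $p$ a contact point if the inequality in question holds at all energies and is saturated at $p$. We first check that the evolution at a contact point does not drive a violation.

For the first inequality, let $r=9/4$ and $u=Q_q(\bar zp)/Q_q(p)$. Condition (a) gives $u\ge1$. At a contact point,
\begin{equation*}
\frac{Q_g(\bar zp)}{Q_g(p)}\ge u^r,\qquad D^g_{qq}\le1-Q_q(p)^{2-r}\le0,
\end{equation*}
where (a) was used again for $D^g_{qq}$. Since $rC_F=C_A$,
\begin{equation}
rF_q-F_g\ge C_A\!\int\! dz\,aP\big[1-\kappa+Q_g(zp)(\kappa u^r-u)\big].
\end{equation}
Because $\kappa r>1$, the function $\kappa u^r-u$ increases for $u\ge1$ and is at least $\kappa-1$. The bracket is thus at least $(1-\kappa)[1-Q_g(zp)]\ge0$, so $F_g\le rF_q$.

For the second inequality, (b) gives $\phi_q(zp)+\phi_q(\bar zp)\ge\phi_q(p)$. At a contact point $Q_g\le Q_q$ everywhere and $Q_g(p)=Q_q(p)$, so
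\begin{equation*}
D^g_{gg}\ge D^q_{gq}\ge D^g_{qq}\ge0.
\end{equation*}
Together with $C_A\kappa>C_F$, this gives $F_g\ge F_q$.

To pass from contact points to the solution, let $V=\phi_g-r\phi_q$ and $m(t)=\sup_p\max(V,0)$, so that $m(0)=0$. Replace $\phi_g$ by $\min(\phi_g,r\phi_q)$ in $F_q$ and $F_g$. This changes $\phi_g$ by at most $m$, leaves $\phi_q$ unchanged, and turns every energy with $V>0$ into a contact point.

From $\partial_tQ_i\ge-\Lambda Q_i$ we have $0\le\phi_i\le C_A\chi+\Lambda t$, and on such bounded sets the $F_i$ are Lipschitz in the supremum norm. Hence $\partial_tV\le Km$ wherever $V>0$, for some constant $K$. It follows that $m(t)\le K\int_0^tm$, and Gr\"onwall's inequality gives $m=0$. The same argument with $V=\phi_q-\phi_g$ and $\phi_g\to\max(\phi_g,\phi_q)$ completes the proof of Eq.~(\ref{window2}).

If (a) and (b) hold at small $\nu$, the ratio of mean losses therefore lies between $1$ and $9/4$. In these equations it can exceed $9/4$ only if, at some stage, $\phi_q$ decreases with energy. We do not claim the lower bound $2$ once recoil is kept.

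\subsection{Centrality dependence}
\label{sec:cent}

A centrality class is an average over medium configurations, with weights that do not depend on the flavor. Equations~(\ref{tail}) and (\ref{means}) can be written as inequalities linear in the $W_i$, so they hold in every class. Without recoil, the mean losses of quark and gluon jets thus have the same relative centrality dependence, to within a factor $9/8$.

Denote the average by a bar. Jensen's inequality gives $\overline{Q_q^{9/4}}\ge\bar Q_q^{\,9/4}$, so either of Eqs.~(\ref{window}) and (\ref{window2}) implies
\begin{equation}
\bar Q_q^{\,9/4}\le\bar Q_g\le\bar Q_q .
\label{avg}
\end{equation}
Below we use Eq.~(\ref{avg}) for all $\nu$. With exact recoil, this presupposes (a) and (b) for all $\nu$.

For gamma distributions, $\bar Q_i=(1+\nu\avg{\Delta E_i}/\alpha_i)^{-\alpha_i}$. The limit $\nu\to\infty$ of Eq.~(\ref{avg}) then also restricts the shape parameters, to $1\le\alpha_g/\alpha_q\le9/4$.

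These constraints are tighter than the existing fits. At $\pT=100$~GeV, the central values in Table~I of Ref.~\cite{ZWXZ} give ratios of mean losses of $3.3$, $2.4$ and $1.8$ in the 0--10\%, 10--30\% and 30--80\% classes. The corresponding values of $\alpha_g/\alpha_q$ are $8.7$, $0.4$ and $0.7$. The parameters have large, correlated errors, so we assign no significance to these departures.

\subsection{Colour-charge dependence of $\RAA$}

The ratio of mean losses is poorly suited to a comparison with $\RAA$, which is insensitive to rare large losses~\cite{BDMS,Renk,FT}. As an example, take unresolved jets with $e_0=0$ and $I\propto\omega^{-3/2}$ up to a cutoff $\omega_c$~\cite{BDMS}. The ratio of means is exactly $9/4$. As $\omega_c\to\infty$, however, $\chi\propto\sqrt\nu$, and $W_g$ tends to $W_q$ stretched by $(9/4)^2$. Two distributions of identical shape, with means in the ratio $81/16\simeq5.1$, then reproduce the same $\RAA$ to any accuracy. A fitted ratio above $9/4$ is thus not by itself evidence against Casimir scaling.

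We use instead, at a reference index $n_0$,
\begin{equation}
\ell_i=-\frac{\ln M_i(n_0)}{n_0},\qquad \rho=\frac{\ell_g}{\ell_q}.
\end{equation}
For a loss that does not fluctuate, $\ell_i=\ln(1+\epsilon_i/\pT)$. The ratio $\rho$ is bounded from above by the evolution and from below by the data.

\emph{Upper bound.} A power law is an average of exponentials,
\begin{equation*}
M_i(n)=\frac{\int_0^\infty dv\,v^{n-1}e^{-v}\,\bar Q_i(v/\pT)}{\int_0^\infty dv\,v^{n-1}e^{-v}}.
\end{equation*}
Equation~(\ref{avg}) and Jensen's inequality give $M_q^{9/4}\le M_g\le M_q$ at every $n$, that is,
\begin{equation}
1\le\rho\le9/4.
\label{rho}
\end{equation}

Moreover, $M_i(n)$ is non-increasing in $n$, while $M_i(n)^{1/n}$ is non-decreasing by the power-mean inequality. The factors $R^i=M_i(n_i)$ of a single sample therefore obey
\begin{equation}
R^g\ge(R^q)^{\frac94\max(1,\,n_g/n_q)}.
\label{single}
\end{equation}
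The coherent-limit fit of Ref.~\cite{BLM}, $R^q\simeq0.8$ and $R^g\simeq0.3$, would need $n_g/n_q\gtrsim2.4$. For comparable slopes it is excluded whatever the geometry or the emission spectrum, as those authors expected. Their fit with decoherence, $R^q\simeq0.65$ and $R^g\simeq0.40$, satisfies Eq.~(\ref{single}).

\emph{Lower bound.} We now use only Eq.~(\ref{raa}), with $W_q$ and $W_g$ arbitrary. The $\gamma$+jet sample ($\gamma$) is flatter and richer in quarks than the inclusive one ($j$)~\cite{ATLASg}. Accordingly we assume $f_q^\gamma>f_q^j$, and that $n_0$ can be chosen with $n_i^\gamma\le n_0\le n_i^j$ for both flavors. Define
\begin{equation}
G^S(\ell,\rho)=f_q^Se^{-n_q^S\ell}+f_g^Se^{-n_g^S\rho\ell},
\end{equation}
and let $\ell_*(\rho)$ be the unique solution of $G^\gamma(\ell_*,\rho)=\RAA^\gamma$. Then every pair of distributions satisfies
\begin{equation}
\RAA^j\ge B(\rho)\equiv G^j(\ell_*(\rho),\rho),
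\label{B}
\end{equation}
and this bound cannot be improved.

Indeed, the power-mean inequality gives $M_i(n)\le e^{-n\ell_i}$ for $n\le n_0$, and the reverse for $n\ge n_0$. Hence
\begin{equation}
\RAA^\gamma\le G^\gamma(\ell_q,\rho),\qquad \RAA^j\ge G^j(\ell_q,\rho).
\label{two}
\end{equation}
Both $G^S$ decrease with $\ell$. The first inequality gives $\ell_q\le\ell_*$, and the second then gives Eq.~(\ref{B}). Equality is reached by the fixed losses $\epsilon_q=\pT(e^{\ell_*}-1)$ and $\epsilon_g=\pT(e^{\rho\ell_*}-1)$.

Where $B$ decreases with $\rho$, an extraction that neglects fluctuations, in the manner of Ref.~\cite{SC}, thus gives the smallest $\rho$ compatible with the two measurements. Fluctuations of any shape can only increase the flavor difference required.

A slightly weaker bound has a closed form. Let $n^\gamma=\min_in_i^\gamma$, $s=\max_in_i^j/n^\gamma$ and $x_i=e^{-n^\gamma\ell_i}$. Equation~(\ref{two}) and convexity give $\sum_if_i^\gamma x_i\ge\RAA^\gamma$ and $\sum_if_i^jx_i\le(\RAA^j)^{1/s}$. Subtracting,
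\begin{equation}
x_q-x_g\ge\delta\equiv\frac{\RAA^\gamma-(\RAA^j)^{1/s}}{f_q^\gamma-f_q^j}.
\end{equation}
Substituting back gives $x_q\ge\RAA^\gamma+f_g^\gamma\delta$ and $x_g\le\RAA^\gamma-f_q^\gamma\delta$. If $\delta>0$, it follows that
\begin{equation}
\rho\ge\frac{\ln(\RAA^\gamma-f_q^\gamma\delta)}{\ln(\RAA^\gamma+f_g^\gamma\delta)}>1 .
\label{closed}
\end{equation}
The single observation $\RAA^j<(\RAA^\gamma)^s$ therefore establishes that gluon jets are more strongly quenched than quark jets, with no ansatz or prior for the $W_i$.

\begin{table}[t]
\caption{Smallest inclusive $\RAA$ allowed by Eq.~(\ref{B}) if $\rho\le1$ and if $\rho\le9/4$. The inputs are illustrative: $f_q^\gamma=0.75$, $f_q^j=0.40$, and flavor-independent indices with $s=1.5$.}
\label{tab}
\begin{center}
\begin{tabular}{l|cccc}
\hline
$\RAA^\gamma$ & 0.60 & 0.65 & 0.70 & 0.75\\ \hline
$B(1)$ & 0.46 & 0.52 & 0.59 & 0.65\\
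$e^{-n^\gamma\ell_*(9/4)}$ & 0.666 & 0.712 & 0.756 & 0.799\\
$B(9/4)$ & 0.37 & 0.43 & 0.50 & 0.57\\ \hline
\end{tabular}
\end{center}
\end{table}

Combining Eqs.~(\ref{rho}) and (\ref{B}) gives a prediction that contains no medium parameter:
\begin{equation}
\RAA^j\ge\min_{1\le\rho\le9/4}B(\rho).
\label{test}
\end{equation}
Table~\ref{tab} evaluates it over the range $0.60$--$0.75$ that ATLAS reports for $\RAA^\gamma$ in 0--10\% collisions~\cite{ATLASg}. For flavor-independent indices, differentiating along $G^\gamma=\RAA^\gamma$ shows that $B$ decreases as long as $(x_g/x_q)^{s-1}>f_q^jf_g^\gamma/(f_g^jf_q^\gamma)$. In the table the right side is $2/9$ and $x_g/x_q>0.6$, so the minimum is at $\rho=9/4$.

The inclusive $\RAA$ is about $0.45$ near 100~GeV~\cite{ATLASj}. With these inputs it lies below $B(1)$ throughout the table, and below $B(9/4)$ in the last two columns. The isospin correction raises the $\RAA^\gamma$ to be used~\cite{ATLASg}. Present data are thus in the region where Eq.~(\ref{test}) is restrictive. Deciding whether it is violated requires the actual slopes, fractions and experimental covariances.

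\subsection{Parton-mass dependence}

A $b$-quark jet obeys Eq.~(\ref{evq}) with $Q_q\to Q_b$ and $P\to P_b$, where we take the same $a$. The quasi-collinear kernel~\cite{CDT} can be written as
\begin{equation}
P_b=d\Big(z+\frac{2\bar z}{z}\,d\Big),\qquad d=\frac{k_\perp^2}{k_\perp^2+z^2m_b^2}.
\end{equation}
Since $P=z+2\bar z/z$ and $0\le d\le1$, we have $0\le P_b\le P$.

Without recoil, $\partial_tQ_b=-C_FJ[P_b/P]\,Q_b$, and so
\begin{equation}
\frac{Q_q}{Q_b}=\exp\Big[-C_F\Big(\chi-\chi_b+\int_0^tJ[1-P_b/P]\Big)\Big].
\end{equation}
This is a Poisson weight. Hence $W_q=W_b\otimes W_Y$ for a probability distribution $W_Y$ on $\epsilon\ge0$. Together with Eqs.~(\ref{tail}) and (\ref{means}), this gives, for every $E$ and in every centrality class,
\begin{gather}
\begin{split}
\text{Prob}(\Delta E_g>E)&\ge\text{Prob}(\Delta E_q>E)\\
&\ge\text{Prob}(\Delta E_b>E),
\end{split}\\
\avg{\Delta E_g}\ge2\avg{\Delta E_q}\ge2\avg{\Delta E_b}.
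\end{gather}

With exact recoil, condition (b) implies $Q_b\ge Q_q$. To see this, note that (b) and $Q_g\le Q_q$ give $D^q_{gq}\ge0$. At a contact point $D^b_{gb}\le D^q_{gq}$, so
\begin{equation*}
P_bD^b_{gb}\le P_bD^q_{gq}\le PD^q_{gq},
\end{equation*}
and $F_b\le F_q$. The Gr\"onwall argument of Sec.~\ref{sec:colour} then applies with $V=\phi_b-\phi_q$ and $\phi_b\to\min(\phi_b,\phi_q)$.

In either case, when the inequalities hold for all $\nu$, one has $\avg{\Delta E_g}\ge\avg{\Delta E_q}\ge\avg{\Delta E_b}$ and $M_g(n)\le M_q(n)\le M_b(n)$ at every spectral index.

\section{Summary}
\label{sec:sum}

We have derived the flavor hierarchy of full-jet energy loss from that of single partons, with no ansatz for the distributions. Without recoil, the all-order distributions satisfy $W_g=W_q\otimes W_q\otimes W_X$ and $W_q=W_b\otimes W_Y$. This extends the ordering of the means found in Ref.~\cite{ZWXZ} to every tail probability, and confines $\avg{\Delta E_g}/\avg{\Delta E_q}$ to $[2,9/4]$ at all centralities. With exact recoil, the ordering of the means and the bound $9/4$ hold under the growth conditions (a) and (b). Within these assumptions, independent multi-parton quenching cannot produce the super-Casimir scaling attributed to it in Ref.~\cite{FT}.

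We have also obtained the sharp constraint (\ref{B}) that the inclusive and $\gamma$+jet $\RAA$ place on the colour-charge dependence for arbitrary distributions. It leads to the closed-form bound (\ref{closed}) and to the test (\ref{test}).

The results have the following limits. First, single-parton Casimir scaling, the ordering $I_b\le I$, $e_{0,b}\le e_0$, and the independence of resolved partons are inputs. Partial coherence and medium response are covered only as far as they can be absorbed into $a$ and $\chi$. Second, we have not derived (a) and (b) from the evolution equation. Third, the statements on $\RAA$ use Eq.~(\ref{raa}), with local power laws and process-independent $W_i$. Finally, we have performed no new fit, and Table~\ref{tab} is an illustration only. A violation of Eq.~(\ref{test}) in a full analysis could not be repaired by retuning the medium, and would show that one of these assumptions, or the reference spectra, must be revised.

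\end{document}
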